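\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Seifert's algorithm and sutured handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Seifert's algorithm gives a minimal genus surface when it is applied to a homogeneous diagram, and the Seifert matrix detects this. We determine what the algorithm gives for arbitrary diagrams. Up to product discs, the exteriors of the resulting surfaces are exactly the balanced sutured handlebodies. In particular, every taut sutured handlebody comes from a knot diagram of minimal genus. The proof draws the sutured structure in the plane and removes its double points, following a matching supplied by a non-singular matrix. As a consequence we find a knot whose genus is attained by Seifert's algorithm but which has no disc decomposable Seifert surface. We also find, for every $k$, a diagram of minimal genus whose Seifert matrix stays singular when twisted by any solvable representation of derived length at most $k$.
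\end{abstract}

\section{Introduction}\label{introS}

All surfaces and $3$-manifolds in this paper are compact and oriented, and Seifert surfaces are connected. A \emph{sutured manifold} is a $3$-manifold $M$ without closed components, whose boundary is divided into two surfaces $R_+$ and $R_-$ by a family $\gamma$ of simple closed curves, the sutures. We require a suture in each component of $\partial M$. We say that $M$ is \emph{balanced} if $\chi(R_+)=\chi(R_-)$. It is \emph{taut} if it is irreducible and $R_\pm$ are incompressible and Thurston norm minimizing in $H_2(M,N(\gamma))$, where $N(\gamma)$ is a neighbourhood of $\gamma$ in $\partial M$. The exterior $M(F)$ of a Seifert surface $F\subset S^3$ is a balanced sutured manifold, with $R_\pm$ the two push-offs of $F$. If $\partial F$ is a knot, then $F$ has minimal genus if and only if $M(F)$ is taut \cite{Gabai1}. The surface $F$ is \emph{free} if $M(F)$ is a handlebody.

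A \emph{product disc} is a properly embedded disc which meets $\gamma$ transversely in two points. To decompose along it, one cuts $M$ open and completes the sutures with an arc in each copy of the disc. The inverse operation is the attachment of a \emph{product handle}. These operations preserve both tautness and its failure \cite{Gabai1}, and they do not change sutured Floer homology \cite{Juhasz1}. Thus the part of $M(F)$ which decides whether $F$ has minimal genus survives them.

Following Cromwell, the surface $F_D$ given by Seifert's algorithm on a connected diagram $D$ will be called a \emph{projection surface}; the name canonical surface is also common. Cromwell \cite{Cromwell} proved that $F_D$ has minimal genus if $D$ is homogeneous, that is, if the sign of the crossings is constant on each block of the Seifert graph. Manch\'on \cite{Manchon} obtained this from the Seifert matrix, which he showed to be block triangular with non-singular diagonal boxes. A geometric method is due to Gabai \cite{Gabai2}. A Seifert surface is \emph{disc decomposable} if a family of disjoint oriented discs decomposes its exterior into balls with one suture each, and such a surface has minimal genus. Gabai found a disc decomposable projection surface for every knot in the classical tables, and Stoimenow \cite{Stoimenow} applied the method to the projection surfaces of genus two.

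It is natural to ask how much of this extends to arbitrary diagrams. Projection surfaces are free, but they are very special among free surfaces. The least genus of a projection surface of a knot can exceed its free genus by any amount \cite{Kobayashi}. Moreover, it bounds the hyperbolic volume, while the free genus does not \cite{Brittenham1}. One might then expect the planarity of the diagram to restrict the sutured manifold $M(F_D)$. Our main result says that, once product discs are disregarded, it imposes no restriction beyond freeness.

\medskip
\noindent{\bf Theorem \ref{MainTheorem}.} {\it A sutured manifold $M$ can be obtained from the exterior of a projection surface by decompositions along product discs if and only if it is balanced and its components are handlebodies. In that case the surface can be taken to be $F_D$ for a special diagram $D$ of a knot, and $F_D$ has minimal genus if and only if $M$ is taut.}
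\medskip

Here special means that no Seifert circle has other circles on both of its sides. When $M$ is the exterior of a free Seifert surface $F$, the construction takes place inside $S^3$, and $F_D$ contains $F$ (Corollary~\ref{FreeCorollary}).

Hence any property which is unaffected by product handles holds for the exteriors of all minimal genus projection surfaces if and only if it holds for all taut sutured handlebodies. We use this to show that neither of the two methods above extends to all diagrams. For a free surface, the Seifert matrix can be twisted by a representation $\rho$ of $\pi_1(M(F))$; we write $J^\rho$ for the result (see Section~\ref{applicationsS}).

\medskip
\noindent{\bf Theorem \ref{SolvableTheorem}.} {\it For every $k\geq 1$ there is a knot diagram $D$ such that $F_D$ has minimal genus, while $J^\rho$ is singular for every non-zero finite-dimensional representation $\rho$ whose image is solvable of derived length at most $k$.}

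\medskip
\noindent{\bf Theorem \ref{DiscTheorem}.} {\it There is a knot whose minimal genus Seifert surface is unique up to isotopy and is a projection surface, and which has no disc decomposable Seifert surface.}
\medskip

The closest earlier results concern larger classes of objects. Goda \cite{Goda} constructed taut sutured handlebodies which are not disc decomposable, and Brittenham \cite{Brittenham2} found free Seifert surfaces of genus one with the same property. Friedl and Kim \cite{FriedlKim} proved that tautness is detected by homology twisted by some unitary representation. Agol and Dunfield \cite{AgolDunfield} and Nichols \cite{Nichols} studied which representations suffice, and Nichols constructed taut sutured handlebodies for which abelian representations, or solvable ones of bounded complexity, do not. So these phenomena are known for handlebodies. What is new here, as far as we know, is that they occur for Seifert's algorithm.

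The theorem gives no useful bound on the number of product handles, and we do not claim that they can be realized by plumbing Hopf bands. Nor does it give a new test for minimal genus: it shows that a test valid for all diagrams is a test for all balanced sutured handlebodies.

In Section~\ref{drawingsS} we represent a sutured handlebody by a graph drawn in the sphere with double points, and recognize the drawings which come from link diagrams. In Section~\ref{matrixS} we remove the double points and prove the main theorem. Section~\ref{applicationsS} contains the applications.

\section{Drawings of a sutured handlebody}\label{drawingsS}

Fix a sphere $S\subset S^3$ and a collar $S\times[-1,1]$. Choose disjoint closed discs $P_1,\dots,P_{n+1}$ in $S$, which we call \emph{holes}, and let $\Sigma$ be the complement of their interiors. Thicken $\Sigma$ to
$$
N=\{(x,z): x\in\Sigma,\ |z|\leq \varphi(x)\},
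$$
where $\varphi:\Sigma\to[0,1)$ is a continuous function which vanishes exactly on $\partial\Sigma$. The closure $M_\Sigma$ of $S^3\setminus N$ is a handlebody of genus $n$. It consists of a ball above $S$ and a ball below $S$, glued along the holes. Its boundary is made of an \emph{upper sheet} and a \emph{lower sheet}, which are copies of $\Sigma$ glued along $\partial\Sigma$. Let $\pi:\partial M_\Sigma\to\Sigma$ be the projection.

A \emph{drawing} is a finite connected graph $\Gamma\subset\partial M_\Sigma$, with at least one edge, which is in general position in the following sense:
\begin{enumerate}
\item $\Gamma$ meets $\partial\Sigma$ transversely at finitely many interior points of edges, called \emph{contacts}.
\item $\pi|_\Gamma$ is injective except over finitely many \emph{double points} in the interior of $\Sigma$, at which an edge in the upper sheet crosses an edge in the lower sheet transversely.
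\end{enumerate}
A drawing makes $M_\Sigma$ into a sutured manifold $M(\Gamma)$, in which $R_+$ is a regular neighbourhood of $\Gamma$. The components of $S\setminus\pi(\Gamma)$ are open discs, the \emph{regions} of the drawing. The interior of each hole lies in a region, and we say that this region contains the hole. At a contact, $\pi(\Gamma)$ touches a hole without entering it. Each double point has four corners, which need not lie in different regions.

We say that $\Gamma$ is \emph{admissible} if
$$
\pi_*:H_1(\Gamma;\Q)\longrightarrow H_1(\Sigma;\Q)
$$
is an isomorphism. This is a condition on the position of $R_+$ with respect to the complementary handlebody $N$. The next result shows that it can always be arranged, whatever the position of $R_+$ with respect to $M_\Sigma$.

\begin{lemma}\label{EmbeddingLemma}
Let $M$ be a balanced sutured handlebody of genus $n\geq1$ with exactly one suture. Then $M$ is homeomorphic to $M(\Gamma)$ for an admissible drawing~$\Gamma$.
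\end{lemma}

\begin{proof}
Identify $M$ with $M_\Sigma$ in any way. For $i=1,\dots,n$ let $m_i=\partial P_i$. Choose disjoint arcs in $\Sigma$ from each $P_i$ to $P_{n+1}$, and let $l_i$ be their preimages under $\pi$. With suitable orientations the $m_i$ and $l_i$ form a symplectic basis of $V=H_1(\partial M;\mathbb{R})$, and the $l_i$ span the kernel of $\pi_*$.

Every simple closed curve in the upper sheet bounds a disc in the upper ball, so the Dehn twist along it extends over $M$. The curves which enclose one or two of the holes $P_1,\dots,P_n$ have classes $m_i$ and $m_i+m_j$. Composing the twists along these curves and their inverses we obtain, for any symmetric integer matrix $C=(c_{ij})$, a homeomorphism $\tau_C$ of $M$ which acts on $V$ by
$$
m_i\mapsto m_i,\qquad l_i\mapsto l_i+\sum_j c_{ij}m_j .
$$
For a real symmetric matrix $C$, let $L_C$ be the span of the vectors $l_i+\sum_jc_{ij}m_j$. The $L_C$ are the Lagrangian subspaces transverse to the span of the $m_i$, and they are dense in the space of all Lagrangian subspaces of $V$.

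The surfaces $R_+$ and $R_-$ are connected, with one boundary component and the same Euler characteristic. Hence $\partial M$ is homeomorphic to $\partial(R_+\times[0,1])$, with $R_+$ corresponding to $R_+\times\{1\}$. It follows that $W=H_1(R_+;\mathbb{R})$ is an $n$-dimensional subspace of $V$, and that it is transverse to some Lagrangian subspace, namely the kernel of $V\to H_1(R_+\times[0,1];\mathbb{R})$. By density, $W$ is transverse to some $L_C$. This transversality is the non-vanishing of a polynomial in the entries of $C$, so it also holds for some integer matrix $C$.

For this matrix, $H_1(\tau_C^{-1}(R_+);\mathbb{R})$ is complementary to the kernel of $\pi_*$. A spine of $\tau_C^{-1}(R_+)$ in general position is the required drawing.
\end{proof}

Now we recognize the drawings which come from diagrams. For special alternating diagrams, a description of the exterior in terms of the plane Seifert graph and its regions is used in \cite{JKR}.

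\begin{lemma}\label{PlaneLemma}
Let $\Gamma$ be a drawing without double points, in which each region contains exactly one hole. Then $M(\Gamma)$ is ambient isotopic to $M(F_D)$ for a connected special link diagram $D$.
\end{lemma}

\begin{proof}
If an edge has no contact, push a finger of it through an adjacent region until it reaches the hole of that region and passes slightly into the other sheet. This isotopy creates two contacts and no double points. After subdividing, we may then assume that every edge has exactly one contact. Now $G=\pi(\Gamma)$ is a connected graph embedded in $S$, and each edge joins an upper vertex to a lower vertex. Each edge also has a preferred side, the one on which it touches a hole. The graph $G$ with these data determines the holes and the drawing up to isotopy, since in each region there is just one disc, touching the boundary of the region at prescribed points.

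Build a surface $F$ by taking a small disc in $S$ around each vertex of $G$ and a half-twisted band along each edge. Since $G$ is bipartite, we can orient $F$ so that its positive side faces upwards at the upper vertices and downwards at the lower ones. In the middle of a band the positive side faces one of the two sides of the edge, and which one depends on the sense of the half twist. Choose the half twist so that it faces the preferred side.

The projection of $\partial F$ is a connected special diagram $D$, whose Seifert circles bound the discs around the vertices. Thus $F=F_D$. The thickening of a regular neighbourhood of $G$ in $S$ is a regular neighbourhood of $F$, and it has one hole in each region. On its boundary, $R_+$ is a regular neighbourhood of the positive push-off of $G$. This push-off lies in the upper sheet at the upper vertices and in the lower sheet at the lower vertices, and it changes sheet once along each edge, on the preferred side. So it is the drawing determined by the same data as $\Gamma$.
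\end{proof}

\begin{remark}\label{SignRemark}
Orient each edge of $G$ from its upper vertex to its lower vertex. Then two crossings of $D$ have the same sign exactly when the two edges have their contacts both on the left or both on the right.
\end{remark}

\section{The matrix of a drawing and its double points}\label{matrixS}

We shall remove a double point by making a new hole, which can be placed in any of its four corners. In order to apply Lemma~\ref{PlaneLemma} afterwards, the corners have to be chosen so that every region ends up with exactly one hole. Such a choice resembles a Kauffman state \cite{Kauffman}, and it is found in the same way, as a term of a determinant.

\begin{lemma}\label{MatchingLemma}
In an admissible drawing, no region contains more than one hole. Moreover, one can choose a corner at each double point in such a way that every region without a hole contains exactly one chosen corner, and no region with a hole contains any.
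\end{lemma}

\begin{proof}
Let $X=\pi(\Gamma)$ and let $d$ be the number of double points. The graph $X$ is obtained from the connected graph $\Gamma$ by identifying $d$ pairs of points. By admissibility $b_1(\Gamma)=n$, so $b_1(X)=n+d$ and there are $n+d+1$ regions.

Let $f$ be a function from the set of regions to $\Q$. For a hole $P$, let $A_P(f)$ be the value of $f$ on the region containing $P$. For a double point $p$ whose corners lie, in cyclic order, in the regions $U_1,U_2,U_3,U_4$, let
$$
A_p(f)=f(U_1)-f(U_2)+f(U_3)-f(U_4).
$$
These $n+1+d$ linear forms are the rows of a square matrix $A$, whose columns are indexed by the regions. We claim that $A$ is non-singular.

Suppose that $Af=0$, and consider the cycle $z=\sum_Uf(U)\,\partial U$ in $X$. The coefficient of an edge in $z$ is the difference of the values of $f$ on its two sides. The equation $A_p(f)=0$ says that each of the two strands through $p$ has the same coefficient before and after $p$. Hence $z$ is the projection of a cycle $\tilde z$ in $\Gamma$. The equations $A_P(f)=0$ say that the $2$-chain $\sum_Uf(U)\,U$ is supported in $\Sigma$, so $z$ is null-homologous in $\Sigma$. By admissibility $\tilde z=0$. Then $z=0$, so $f$ is constant, and $f=0$ because there is at least one hole. This proves the claim.

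Some term in the expansion of $\det(A)$ is therefore non-zero. This term is a bijection from the set of holes and double points to the set of regions. It takes each hole to the region containing it, and each double point to a region containing one of its corners. The lemma follows.
\end{proof}

\begin{lemma}\label{HandleLemma}
Let $p$ be a double point of a drawing $\Gamma$, and choose a corner at $p$. There is a drawing $\Gamma'$, with one new hole $P$, which agrees with $\Gamma$ away from $p$ and satisfies the following properties:
\begin{enumerate}
\item The double points of $\Gamma'$ are those of $\Gamma$ other than $p$.
\item The regions of $\Gamma'$ correspond to those of $\Gamma$, and $P$ lies in the region which corresponds to that of the chosen corner.
\item $M(\Gamma')$ is obtained from $M(\Gamma)$ by attaching a product handle inside $S^3$.
\end{enumerate}
\end{lemma}

\begin{figure}[ht!]
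\begin{center}
\begin{tikzpicture}[scale=0.95]
\draw[thick] (-1.3,0)--(1.3,0);
\draw[thick,dashed] (0,-1.3)--(0,1.3);
\node at (0.35,0.35) {$*$};
\node at (-0.25,-0.25) {$p$};
\draw[->] (1.9,0)--(2.7,0);
\begin{scope}[xshift=4.8cm]
\fill[gray!25] (0,0) circle (0.6);
\draw[very thick] (0,0.6) arc (90:360:0.6);
\draw[thick] (-1.5,0)--(-0.6,0);
\draw[thick] (0.6,0)--(1.5,0);
\draw[thick,dashed] (0,0.6)--(0,1.4);
\draw[thick,dashed] (0,-0.6)--(0,-1.4);
\fill (0.6,0) circle (0.06);
\fill (0,-0.6) circle (0.06);
\fill (-0.6,0) circle (0.06);
\fill (0,0.6) circle (0.06);
\node at (0,0) {$P$};
\node at (0.9,0.22) {$v_1$};
\node at (0.3,-0.85) {$v_2$};
\node at (-0.9,0.22) {$v_3$};
\node at (-0.3,0.85) {$v_4$};
\node at (-0.65,-0.65) {$\alpha$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Removing a double point. Solid strands lie in the upper sheet and dashed strands in the lower sheet. The chosen corner is starred.}\label{HandleF}
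\end{figure}

\begin{proof}
Let $P$ be a small disc centred at $p$, and let $\Sigma'=\Sigma\setminus{\rm int}(P)$. Then $M_{\Sigma'}$ is obtained from $M_\Sigma$ by attaching a vertical $1$-handle with cocore $P$. Deleting from $\Gamma$ the two arcs which lie over the interior of $P$ leaves four loose ends $v_1,v_2,v_3,v_4$, in cyclic order on $\partial P$. They arrive alternately from the two sheets. Number them so that the chosen corner lies between $v_4$ and $v_1$. Join them by the arc $\alpha\subset\partial P$ which goes from $v_1$ to $v_4$ through $v_2$ and $v_3$, as in Figure~\ref{HandleF}. Call the resulting connected graph $\Gamma'$, and let $R'_+$ be its regular neighbourhood in $\partial M_{\Sigma'}$.

Since $\Gamma'\cap\partial P=\alpha$, the surface $R'_+$ meets $\partial P$ in a single arc. Therefore $P$ is a product disc. Near $P$, the surface $R'_+$ consists of a disc around $\alpha$ and four bands. The curve $\partial P$ cuts this disc into an upper half, which carries the two upper bands, and a lower half, which carries the two lower bands. Decomposing along $P$ restores $M_\Sigma$. It leaves the two upper bands joined to each other inside a disc of the upper sheet, and the two lower bands joined to each other inside a disc of the lower sheet. Up to isotopy the result is a regular neighbourhood of $\Gamma$, which proves the third property.

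To put $\Gamma'$ in general position, move each $v_i$ a little along its own strand, into the sheet from which that strand arrives. Let each of the three edges $v_iv_{i+1}$ cross $\partial P$ once, at its midpoint. The projection is then injective near $P$, which gives the first property. Three of the corners at $p$ have only been truncated, and the chosen one has been enlarged to contain $P$. This gives the second property.
\end{proof}

\begin{theorem}\label{MainTheorem}
A sutured manifold $M$ can be obtained from the exterior of a projection surface by decompositions along product discs if and only if it is balanced and its components are handlebodies. In that case the surface can be taken to be $F_D$ for a special diagram $D$ of a knot, and $F_D$ has minimal genus if and only if $M$ is taut.
\end{theorem}

\begin{proof}
The exterior of a projection surface is a balanced sutured handlebody. Cutting a handlebody along a disc gives handlebodies, and a decomposition along a product disc raises both $\chi(R_+)$ and $\chi(R_-)$ by one. So the conditions are necessary.

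Conversely, suppose that $M$ is balanced and its components are handlebodies. A product handle whose feet lie on two different sutures merges these sutures. After attaching such handles we may assume that there is only one suture, so that $M$ is a single handlebody. If it is a ball, it is the exterior of the projection surface of the diagram without crossings. Otherwise $M=M(\Gamma)$ for an admissible drawing $\Gamma$, by Lemma~\ref{EmbeddingLemma}.

Choose corners as in Lemma~\ref{MatchingLemma}, and apply Lemma~\ref{HandleLemma} at every double point. The resulting drawing has no double points and has exactly one hole in each region. By Lemma~\ref{PlaneLemma} it represents $M(F_D)$ for a connected special link diagram $D$. We have only attached product handles.

If the link has more than one component, some crossing involves two different components, since $D$ is connected. Add next to its band a parallel band of the same sign. This merges the two components. In the drawing, an edge is doubled and a new hole appears between the two copies. By Remark~\ref{SignRemark}, exactly one copy touches the new hole, and the other touches the same hole as the original edge. So the new hole is a product disc, and decomposing along it gives back the previous sutured manifold. Repeating this step, we arrive at a special diagram of a knot.

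Finally, $M$ is taut if and only if $M(F_D)$ is taut, and this happens if and only if $F_D$ has minimal genus \cite{Gabai1}.
\end{proof}

\begin{corollary}\label{FreeCorollary}
Every free Seifert surface $F$ is isotopic to a subsurface of the projection surface $F_D$ of a special knot diagram such that $M(F_D)$ is obtained from $M(F)$ by attaching product handles.
\end{corollary}

\begin{proof}
We may assume that $F$ is not a disc. The exterior and the regular neighbourhood of $F$ form a Heegaard splitting of $S^3$. By Waldhausen's theorem \cite{Waldhausen}, after an isotopy they are $M_\Sigma$ and $N$ for some $\Sigma$. The inclusion $R_+\subset N$ is a homotopy equivalence, so a spine of $R_+$ in general position is already an admissible drawing. Start the construction in the proof of Theorem~\ref{MainTheorem} from this drawing. Each remaining step is an ambient isotopy or the attachment of a product handle inside $S^3$, and the latter adds a band to $R_+$.
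\end{proof}

\begin{example}
Take two holes, and let $\Gamma$ be a circle which projects to a figure eight, with each lobe containing one hole and touching it once. Then $M(\Gamma)$ is a solid torus with two longitudinal sutures, which is a product. Order the regions as first lobe, second lobe, outer region. The matrix of Lemma~\ref{MatchingLemma} is
$$
A=\left(\begin{array}{ccr}1&0&0\\0&1&0\\1&1&-2\end{array}\right),
$$
so the chosen corner must lie in the outer region. The resulting Seifert graph is the path $v_1v_2v_3v_4$ with its first and last edges doubled, and the two edges of each pair have the same sign. The projection surface is a boundary connected sum of two Hopf bands. Its exterior is a product sutured handlebody of genus two, as it should be.
\end{example}

\begin{remark}
By Remark~\ref{SignRemark}, the three crossings created in Lemma~\ref{HandleLemma} have alternating signs. Hence the final diagram is not homogeneous as soon as two consecutive ones lie in the same block of the Seifert graph.
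\end{remark}

\section{Diagrams of minimal genus and their certificates}\label{applicationsS}

\subsection{The twisted Seifert matrix}

Let $F$ be a free Seifert surface with first Betti number $n$, and let $M=M(F)$. The positive push-off induces a homomorphism $\pi_1(F)\to\pi_1(M)$ between free groups of rank $n$. Let $J$ be its Jacobian matrix of Fox derivatives, with entries in $\Z[\pi_1(M)]$. If $\rho$ is a representation of $\pi_1(M)$ on a non-zero finite-dimensional vector space $E$, over any field, we obtain a square matrix $J^\rho$ by applying $\rho$ to the entries. For the trivial one-dimensional representation this is the Seifert matrix, up to the choice of bases.

The pair $(M,R_+)$ is homotopy equivalent to the mapping cylinder of a map between two wedges of $n$ circles, relative to its source. This has $n$ relative cells in each of the dimensions one and two, and its boundary map is $J$. Hence
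\begin{equation}\label{SingularEquation}
J^\rho\ \mbox{ is singular}\quad\Longleftrightarrow\quad H_1(M,R_+;\rho)\neq0 .
\end{equation}
The right-hand side makes sense for any sutured manifold. If $M'$ is obtained from $M$ by attaching product handles, then $M'$ deformation retracts onto $M\cup R'_+$, and excision gives
\begin{equation}\label{ExcisionEquation}
H_*(M',R'_+;\rho)\cong H_*(M,R_+;\rho|_{\pi_1(M)}).
\end{equation}

For a group $\Pi$, write $\Pi^{(1)}=[\Pi,\Pi]$ and $\Pi^{(k+1)}=[\Pi^{(k)},\Pi^{(k)}]$. The idea of placing curves deep in the derived series is used by Nichols \cite{Nichols}. We give a construction adapted to our purpose; it produces books of $I$-bundles, a class studied in this context in \cite{AgolDunfield}.

\begin{lemma}\label{DerivedLemma}
For every $k\geq1$ there is a taut balanced sutured handlebody $H_k$ with a suture $c_k$ which represents a non-trivial element of $\pi_1(H_k)^{(k)}$.
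\end{lemma}

\begin{proof}
Let $T$ be a torus with one boundary component, and let $a,b\subset T$ be simple closed curves which meet transversely once. Take $H_1=T\times[0,1]$, with the single suture $c_1=\partial T\times\{1/2\}$. It represents $[a,b]$.

Let $Y$ be obtained from $H_1$ by adding two sutures parallel to $a\times\{1\}$ and two parallel to $b\times\{0\}$. Each of $R_\pm(Y)$ consists of a pair of pants and an annulus, and is incompressible. We check that its class has no representative of norm zero. The boundary of a representative runs algebraically once around $N(c_1)$. The element $[a,b]$ is non-trivial, and is not conjugate to $a^{\pm1}$, to $b^{\pm1}$ or to its own inverse. So the boundary of a disc or an annulus contributes zero to $H_1(N(c_1))$, and the representative must have a component of negative Euler characteristic. Thus $Y$ is taut.

Given $H_k$, take two copies of it. Glue the annulus $N(c_k)$ of the first copy to a neighbourhood of one of the sutures of $Y$ parallel to $a\times\{1\}$, matching the positive sides. Glue the second copy in the same way to one of the sutures parallel to $b\times\{0\}$. Let $H_{k+1}$ be the result, and let $c_{k+1}$ be the suture $\partial T\times\{1/2\}$ of $Y$. The manifold $H_{k+1}$ is balanced. It is taut because it decomposes along two product annuli into taut pieces \cite{Gabai1}.

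Take disjoint arcs in $T$ dual to $a$ and $b$. Their products with $[0,1]$ show that $Y$ is a boundary connected sum of two solid tori, of which $a\times\{1\}$ and $b\times\{0\}$ are longitudes. Hence $H_{k+1}$ is a boundary connected sum of two copies of $H_k$, and so it is a handlebody. Its fundamental group is the free product of their groups. In it, $a$ and $b$ are non-trivial elements of the $k$-th derived subgroups of the two factors. Therefore $c_{k+1}=[a,b]$ is a non-trivial element of $\pi_1(H_{k+1})^{(k+1)}$.
\end{proof}

Let $M_k$ be obtained from $H_k$ by replacing the suture $c_k$ with three parallel sutures inside $N(c_k)$. This adds an annulus to each of $R_+$ and $R_-$. The new annuli are incompressible, because $c_k$ is non-trivial. A surface which represents the class of $R_\pm(M_k)$ also represents the class of $R_\pm(H_k)$, and these two surfaces have the same norm. So $M_k$ is a taut balanced sutured handlebody.

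\begin{theorem}\label{SolvableTheorem}
For every $k\geq 1$ there is a knot diagram $D$ such that $F_D$ has minimal genus, while $J^\rho$ is singular for every non-zero finite-dimensional representation $\rho$ whose image is solvable of derived length at most $k$.
\end{theorem}

\begin{proof}
Let $D$ be the diagram given by Theorem~\ref{MainTheorem} for $M_k$. Since $M_k$ is taut, $F_D$ has minimal genus. Let $\rho$ be a representation as in the statement, on a space $E$, and restrict it to $\pi_1(M_k)$. It is trivial on $c_k$.

Write $R_+(M_k)=B\sqcup R$, where $B$ is the new annulus and $R$ is not empty. Then $H_0(B;\rho)=E\neq0$, and $H_0(R;\rho)\to H_0(M_k;\rho)$ is onto because $M_k$ is connected. So the second map in the exact sequence
$$
H_1(M_k,R_+;\rho)\longrightarrow H_0(B;\rho)\oplus H_0(R;\rho)\longrightarrow H_0(M_k;\rho)
$$
has non-zero kernel, and $H_1(M_k,R_+;\rho)\neq0$. The result follows from (\ref{SingularEquation}) and~(\ref{ExcisionEquation}).
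\end{proof}

The same proof applies to $R_-$, so the conclusion also holds for the negative push-off.

\subsection{Disc decompositions}

We use the following facts about the sutured Floer homology of a balanced sutured manifold, $SFH(M)=\bigoplus_{\mathfrak s}SFH(M,\mathfrak s)$, where $\mathfrak s$ runs over the relative ${\rm Spin}^c$ structures.
\begin{enumerate}
\item[(a)] $SFH$ is $\Z$ for a product, and is unchanged by decompositions along product discs \cite{Juhasz1}.
\item[(b)] If $F$ is a Seifert surface of genus $g$ for a knot $K$, then $SFH(M(F))\cong\widehat{HFK}(K,g)$ \cite{Juhasz2}.
\item[(c)] If $M$ is decomposed into $M'$ along disjoint oriented discs, each of which meets the sutures, then $SFH(M')$ is the sum of the groups $SFH(M,\mathfrak s)$ over a certain set of structures $\mathfrak s$ \cite{Juhasz2}.
\item[(d)] If $K$ has genus $g$ and $\widehat{HFK}(K,g)$ has rank less than four, then the minimal genus Seifert surface of $K$ is unique up to isotopy \cite{Juhasz3}.
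\item[(e)] Replacing a suture with three parallel sutures replaces $SFH(M)$ with $SFH(M)\otimes\Z^2$ \cite{Juhasz4}.
\item[(f)] For a free Seifert surface $F$, the Euler characteristics of the groups $SFH(M(F),\mathfrak s)$ are, up to a common sign and translation, the coefficients of the determinant of $J$ over $\Z[H_1(M(F))]$ \cite{FJR}.
\end{enumerate}

From (a), (b) and Theorem~\ref{MainTheorem} we obtain at once:

\begin{corollary}\label{FloerCorollary}
For every balanced sutured handlebody $M$ there is a special diagram $D$ of a knot $K$ such that $SFH(M)\cong\widehat{HFK}(K,g(F_D))$.
\end{corollary}

\begin{theorem}\label{DiscTheorem}
There is a knot whose minimal genus Seifert surface is unique up to isotopy and is a projection surface, and which has no disc decomposable Seifert surface.
\end{theorem}

\begin{proof}
Let $D$ be the diagram given by Theorem~\ref{MainTheorem} for $M_1$, and let $K$ be its knot. The surface $F_D$ has minimal genus. The manifold $M_1$ is a product whose suture has been tripled, so $SFH(M_1)\cong\Z^2$ by (a) and (e). By (a) and (b), $\widehat{HFK}(K,g(K))$ has rank two. By (d), every minimal genus Seifert surface of $K$ is isotopic to $F_D$.

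A disc decomposable surface has minimal genus, so it remains to see that $F_D$ is not disc decomposable. Suppose that it is. A decomposing disc which misses the sutures is boundary parallel, since $M(F_D)$ is taut, and can be discarded. By (a) and (c), some group $SFH(M(F_D),\mathfrak s)$ is then $\Z$. By (f), the determinant of $J$ is a non-zero Laurent polynomial in $\Z[H_1(M(F_D))]$. It takes a non-zero value at some character $\rho:H_1(M(F_D))\to\mathbb{C}^*$, and for this character $J^\rho$ is non-singular. But $D$ is the diagram used in the proof of Theorem~\ref{SolvableTheorem} for $k=1$, and $\rho$ has abelian image, a contradiction.
\end{proof}

\end{document}
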